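\documentclass[12pt]{article}
\usepackage{jheppub}
\def\CN{{\cal N}}
\def\Z{{\mathbb Z}}
\def\ha{\tfrac12}

\title{Exceptional cosets and BPS domain wall junctions in $\CN=1$ Super Yang-Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We propose ten explicit superconformal theories for the domain wall junctions of $\CN=1$ Yang-Mills theory with gauge groups $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. They determine the topological theories on all walls which jump two or three vacua. We also identify the walls which jump four vacua for $F_4$, $E_6$ and $E_8$. These match two exotic fermionic topological orders, for which no Chern-Simons description is known. For $F_4$ this completes the list of walls.}

\begin{document}
\maketitle

\section{Introduction}

Pure $\CN=1$ gauge theory in four dimensions, with simple and simply connected gauge group $G$, has $h$ gapped vacua, where $h$ is the dual Coxeter number. The BPS wall which jumps $n$ vacua is expected to carry a centre of mass multiplet and a spin TQFT $W_n$, with $W_{h-n}=\overline{W_n}$. Walls whose labels add up to $h$ can meet along a quarter-BPS junction. The junction should carry a chiral $\CN=1$ SCFT $J(n_1,\dots,n_k)$ which provides an edge for all of them.

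For $SU(N)$ the walls were identified by Acharya and Vafa \cite{AV}, and Gaiotto proposed Kazama-Suzuki cosets for the junctions \cite{G}. He also wrote down orthogonal and symplectic analogues, and asked for the extension to general $G$. Building on \cite{GKS,CHO}, Delmastro and Gomis proposed all the walls of the classical groups and of $G_2$, as well as $W_1=G_{-1}$ for every $G$ \cite{DG}. For the other walls of $F_4$, $E_6$, $E_7$ and $E_8$, the literature known to us counts the ground states after compactification and gives their symmetry charges \cite{AV,DG,CP}, but does not identify the TQFT. We know of no proposal for a junction theory of an exceptional group.

In this paper we construct a junction theory for every trivalent junction of an exceptional group whose walls have labels $\pm1,\pm2,\pm3$ modulo $h$. There are ten, listed in table \ref{tab:J}. They determine the 2-walls and 3-walls in table \ref{tab:W}. We then identify three of the 4-walls in terms of two topological orders, $X_{15}$ and $X_6$, which were discovered in a classification of modular data \cite{CKSY} and constructed from near-group fusion categories in \cite{RSZ}.

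\begin{table}[h]
\centering\small
\begin{tabular}{c|c|c|c|c}
$G$&$h$&$W_2$&$W_3$&$W_4$\\ \hline
$G_2$&4&$SO(3)_3$&$(G_2)_1$&\\
$F_4$&9&$SO(3)_{-5}$&$SO(3)_9$&$X_{15}$\\
$E_6$&12&$SU(3)_{-1}\times SO(3)_{-3}$&$(\mathfrak A_4)_{-3}$&$SU(3)_1\times X_6$\\
$E_7$&18&$[SU(2)_{-4}\times Spin(7)_1]/\Z_2$&$SU(2)_{-1}\times SO(3)_{-7}$&not determined\\
$E_8$&30&$(G_2)_{-1}$&$(G_2)_1\times SO(3)_3$&$\overline{X_{15}}$
\end{tabular}
\caption{The walls. The first row is from \cite{CHO,DG}. The theory $(\mathfrak A_4)_{-3}$ is the restriction of $SO(3)_{-3}$ to the tetrahedral subgroup.}
\label{tab:W}
\end{table}

The status of these statements is the same as for $SU(N)$. The properties of the chiral algebras and of the TQFTs are derived below, using the standard rules for rational cosets and their extensions. Their identification with the low energy dynamics of the gauge theory is a conjecture. The evidence is that the problem is heavily overdetermined. Each new 2-wall is read off from two different junctions, with the same answer. Every wall reproduces the number, the statistics and the spins of the torus ground states predicted by field theory and M-theory. The supersymmetric ground states of every junction reproduce a combinatorial rule on the affine Dynkin diagram.

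Section \ref{sec:basic} sets up these conditions and tests the 2-walls and 3-walls. Section \ref{sec:cosets} constructs the junction theories. Section \ref{sec:four} treats the 4-walls, and section \ref{sec:open} lists what remains open.

\section{The basic construction}\label{sec:basic}

We describe a spin TQFT by a modular category with a distinguished fermion $f$, and we work up to invertible spin theories. A line is Neveu-Schwarz (NS) or Ramond according to whether its braiding with $f$ is $+1$ or $-1$. A \emph{Ramond sector} is an orbit of Ramond lines under fusion with $f$.

Each Ramond sector gives one state on the torus with periodic boundary conditions. The state is bosonic if the orbit has two elements and fermionic if it has one \cite{DG}. Invertible theories can flip all these parities at once, shift all the Ramond spins by a constant, and shift $c$ by a half-integer.

For odd $k$, the theory $SO(3)_k=SU(2)_{2k}/\Z_2$ has Ramond sectors $j=\ha,\dots,\frac k2$, with spins $\frac{j(j+1)}{2k+2}$. Only the last is fermionic. We write $\tau$ for the non-trivial line of $(G_2)_{1}=(F_4)_{-1}$, which has spin $\frac25$, and also for its conjugate. We write $1,\psi,\sigma$ for the lines of $Spin(\nu)_1$ with $\nu$ odd. In $[SU(2)_{\pm4}\times Spin(\nu)_1]/\Z_2$ the fermion $f$ is the line $(2,\psi)$.

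\subsection{The domain walls}\label{sec:walls}

We use two pieces of information about the torus ground states of $W_n$. The first comes from field theory \cite{AV}. The states are labelled by the sets $I$ of nodes of the affine Dynkin diagram whose comarks add up to $n$, and they have fermion parity $(-1)^{|I|}$. Orientation reversal sends $I$ to its complement. The centre $Z(G)$ acts by diagram automorphisms. We assume that there are no further pairs of states which cancel in the index.

The second comes from M-theory. For simply laced $G$ the wall consists of $n$ M5-branes on $S^3/\Gamma$, where $\Gamma\subset SU(2)$ is the McKay partner of $G$. The nodes are the irreducible representations $R_i$ of $\Gamma$, and the state $I$ is the flat connection $R_I=\oplus_{i\in I}R_i$ \cite{AV}. For wrapped M5-branes the spin of a state is the Chern-Simons invariant of the flat connection \cite{CGK}. In terms of the finite Cartan matrix $C$, these invariants are \cite{KN}
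\begin{equation}\label{spin}
\frac{x(I)}{|\Gamma|} \mod 1,\qquad x(I)=\sum_{i\in I}x_i,\qquad x_0=0,\qquad x_i=-\sum_{j}(C^{-1})_{ij}\dim R_j .
\end{equation}
The overall sign is a choice of orientation, which we fix by $W_1=G_{-1}$. The $x_i$ are listed in table \ref{tab:G}.

The groups $F_4$ and $G_2$ arise from an $E_8$ singularity with a $C$-field of order $d=2$ and $d=3$ \cite{triples}. Their nodes are the representations of the binary icosahedral group whose dimension is divisible by $d$, with comarks $\dim R_i/d$. We assume that \eqref{spin} applies to them too. For $E_6$, $E_7$ and $E_8$ we set $d=1$.

\begin{table}[h]
\centering\small
\begin{tabular}{c|ccccc}
$|\Gamma|=24$&$1_0$&$1_\pm$&$2_0$&$2_\pm$&$3$\\ \hline
$x$&0&8&1&17&4\\
$t$&&$\frac32$&$\frac12$&2&2
\end{tabular}\qquad
\begin{tabular}{c|cccccccc}
$|\Gamma|=48$&$1$&$1'$&$2$&$2'$&$2''$&$3$&$3'$&$4$\\ \hline
$x$&0&12&1&25&28&4&40&10\\
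$t$&&$\frac43$&$\frac{2-\sqrt2}2$&$\frac{2+\sqrt2}2$&$\frac32$&1&2&2
\end{tabular}\\[8pt]
\begin{tabular}{c|ccccccccc}
$|\Gamma|=120$&$1$&$2$&$2'$&$3$&$3'$&$4$&$4'$&$5$&$6$\\ \hline
$x$&0&1&49&4&76&10&100&20&35\\
$t$&&$\frac1{2\phi^2}$&$\frac{\phi^2}2$&$\frac2{\sqrt5\phi}$&$\frac{2\phi}{\sqrt5}$&1&$\frac53$&$\frac32$&2
\end{tabular}
\caption{The nodes of $E_6$, $E_7$ and $E_8$, with $x$ given modulo $|\Gamma|$. Unprimed labels, and $1_0$, $2_0$, are symmetric powers of the defining doublet. Also $2_\pm=2_0\otimes1_\pm$, and for $E_7$, $2'=2\otimes1'$. The torsions $t$ are used in section \ref{sec:four}, and $\phi=\frac{1+\sqrt5}2$.}
\label{tab:G}
\end{table}

Table \ref{tab:R} matches the sets $I$ with the Ramond sectors of the proposed walls. In each row the spins agree with \eqref{spin} up to a common shift, and the parities agree with $(-1)^{|I|}$ up to a common sign. For example, the spins of $SO(3)_9$ are $\frac1{80}(3,15,35,63,99)$. Relative to the first they are $\frac1{120}(0,18,48,90,24)$ modulo 1, and so are the values of $x/120$ in that row.

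\begin{table}[h]
\centering\small
\begin{tabular}{c|l|l|l}
wall&Ramond sectors&sets $I$&$x(I)$\\ \hline
$G_2$, $W_1$&$1,\tau$&$\{3\},\{3'\}$&$4,76$\\
$G_2$, $W_2$&$j=\frac12,\frac32$&$\{6\},\{3,3'\}$&$35,80$\\
$F_4$, $W_1$&$1,\tau$&$\{2\},\{2'\}$&$1,49$\\
$F_4$, $W_2$&$j=\frac12,\frac32,\frac52$&$\{4\},\{4'\},\{2,2'\}$&$10,100,50$\\
$F_4$, $W_3$&$j=\frac12,\dots,\frac92$&$\{2,4\},\{2',4'\},\{2',4\},\{2,4'\},\{6\}$&$11,29,59,101,35$\\
$E_6$, $W_2$&$j=\frac12,\frac32$&$\{2_0\},\{1_+,1_-\}$&$1,16$\\
$E_7$, $W_2$&$(0,\sigma),(1,\sigma),(\frac12,1),(\frac12,\psi)$&$\{2''\},\{1,1'\},\{2\},\{2'\}$&$28,12,1,25$\\
$E_7$, $W_3$&$j=\frac12,\dots,\frac72$&$\{1,2\},\{1',2''\},\{1,2'\},\{3\}$&$1,40,25,4$\\
$E_8$, $W_2$&$1,\tau$&$\{2'\},\{2\}$&$49,1$\\
$E_8$, $W_3$&$(1,\frac12),(\tau,\frac12),(1,\frac32),(\tau,\frac32)$&$\{3'\},\{3\},\{1,2\},\{1,2'\}$&$76,4,1,49$
\end{tabular}
\caption{Ramond sectors and sets of nodes, in corresponding order.}
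\label{tab:R}
\end{table}

For $W_2$ of $E_6$ and $W_3$ of $E_7$ we have listed only the sets with $\det R_I=1$. The others follow by tensoring with a one-dimensional representation. This shifts the spin by $\frac23$ and $\frac34$ respectively, as required by the factors $SU(3)_{-1}$ and $SU(2)_{-1}$.

It remains to test $(\mathfrak A_4)_{-3}$. A flux of angle $2\pi s$ and charge $m$ has spin $sm+\frac32s^2$, with $m$ half-integral in the Ramond sector.
\begin{itemize}
\item For $s=0$ there are three projective doublets, of spin 0. They match the sets $\{1_a,2_a\}$, which have $x=1$.
\item Each of the two classes with $s=\frac13$ gives the spins $0,\frac13,\frac23$. They match the six sets $\{1_a,2_b\}$ with $a\neq b$, which have $x=1,9,17$, twice each.
\item For $s=\ha$ the other two involutions reverse $s$. Restoring it takes one unit of spectral flow, which is the fermion. They therefore act as fermionic operators, with $m\to-m-3$, and this preserves $m$ modulo 2. We get two fermionic sectors, of spins $\frac18$ and $\frac58$. They match $\{3\}$ and $\{1_0,1_+,1_-\}$, which have $x=4,16$.
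\end{itemize}

In two cases the field theory input alone fixes the fusion rules. A spin TQFT which is a bosonic theory times $\{1,f\}$ has torus states of a single parity. Any other spin TQFT with two or three torus states has the NS fusion rules of $SO(3)_3$ or $SO(3)_5$ respectively \cite[Theorem 3.1]{BGN}. The 2-wall of $F_4$ has three states of mixed parity, so it must have the fusion rules of $SO(3)_5$. On the 2-wall of $E_6$ the anomalous $\Z_3$ one-form symmetry splits off as an abelian factor \cite{HLS}. This leaves two states of opposite parity, and hence the fusion rules of $SO(3)_3$.

\subsection{Coupling to the junctions}

We ask that $J(n_1,n_2,n_3)$ have three properties, all of which hold for the cosets of \cite{G}.
\begin{enumerate}
\item It is a unitary rational chiral algebra with $\CN=1$ superconformal symmetry.
\item Its modules are the lines of
\begin{equation}\label{couple}
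\big[\,\overline{W_{n_1}}\times\overline{W_{n_2}}\times W_{n_1+n_2}\big]/Z(G),
\end{equation}
where the diagonal one-form symmetry is gauged. For $SU(N)$ this gauging is the field identification of the coset.
\item The Ramond sector $(I_1,I_2;I)$ contains a state with $L_0=c/24$ exactly when $I$ is the disjoint union of $I_1$ and $I_2$.
\end{enumerate}
The third property says that the sectors with supersymmetric ground states are the partitions of the affine Dynkin diagram among the three walls, modulo $Z(G)$. For $SU(N)$ this is the description of the Kazama-Suzuki ground states in \cite{LVW}. After reduction on a torus it corresponds to the wedge product of solitons \cite{GMW}. Junctions on a cylinder are discussed in \cite{CIS}.

\subsection{Junction manipulation}

The central charge must not change when a junction is split in two \cite{G}. Let $e_3$ be the third elementary symmetric polynomial in the labels $n_a$. If the labels are divided into two groups $n'$ and $n''$, then
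\begin{equation}
e_3(n',n'')=e_3\big(n',\textstyle\sum n''\big)+e_3\big(n'',\sum n'\big),
\end{equation}
so any multiple of $e_3$ has this property. The cosets of \cite{G} have
\begin{equation}
c=\tfrac32\Big(N^2-\sum n_a^2\Big)-\tfrac1N\Big(N^3-\sum n_a^3\Big)=\frac{3e_3}{N}.
\end{equation}
Reading $N$ as $|\Gamma|$, and counting $dn_a$ M5-branes on each wall, we are led to the ansatz
\begin{equation}\label{c}
c=\frac{3d^3e_3}{|\Gamma|}=\frac{27\,e_3}{h(h+6)}.
\end{equation}
The second equality holds for all five exceptional groups.

The ansatz meets a sharp test at once. For the junction $(1,1,h-2)$ it gives $c<\frac32$, so unitarity requires $c=\frac32\big(1-\frac8{m(m+2)}\big)$ for an integer $m\geq3$ \cite{FQS}. This means
\begin{equation}
m(m+2)=\frac{8h(h+6)}{(h-6)^2}.
\end{equation}
There is a solution in every case: $m=8,10,6,4,3$ for $G_2,F_4,E_6,E_7,E_8$.

\section{Cosets and their extensions}\label{sec:cosets}

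Let $M(k,l)=SU(2)_k\times SU(2)_l/SU(2)_{k+l}$, with modules $(j_1,j_2;j_3)$ \cite{GKO}. The $\CN=1$ minimal model $SM_m$ is the extension $(0,0;0)+(0,1;0)$ of $M(m-2,2)$. For $m=6,8,10$ we denote by $SM_m^D$ its further extension by the simple current of whichever level, $m-2$ or $m$, is divisible by four \cite{Cap}. We also need
\begin{align}
A&=(0,0;0)+(0,3;0)+(2,2;0)+(2,5;0)&&\text{of } M(4,10),\\
B&=\bigoplus_{j=0,5,9,14}(0,0;j)+(5,0;j)&&\text{of } M(10,18).
\end{align}
The algebra $A$ uses the conformal embedding $SU(2)_{10}\subset Spin(5)_1$. It is the coset $SU(2)_4\times Spin(5)_1/SU(2)_{14}$, extended by the fermion $(2,\psi;0)$. The algebra $B$ uses the mirror \cite{Xu} of the conformal embedding $SU(2)_{28}\subset(G_2)_1$.

The last two theories are the $\mathfrak A_4$-invariant part of the $SO(3)_3$ chiral algebra, and the coset of 27 fermions $\psi_{abc}$ in the trifundamental of $SO(3)^3$ by the three current algebras. All ten central charges in table \ref{tab:J} follow from the Sugawara formula, and all agree with \eqref{c}.

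\begin{table}[h]
\centering\small
\begin{tabular}{c|c|c|c|c}
$G$&junction&theory&$c$&lines\\ \hline
$G_2$&$(1,1,2)$&$SM_8^D$&$27/20$&$(G_2)_1^2\times SO(3)_3$\\
$F_4$&$(1,1,7)$&$SM_{10}^D$&$7/5$&$(F_4)_1^2\times SO(3)_{-5}$\\
$E_6$&$(1,1,10)$&$SM_6^D$&$5/4$&$SU(3)_1\times SO(3)_{-3}$\\
$E_7$&$(1,1,16)$&$SM_4$&$1$&$[SU(2)_{-4}\times Spin(3)_1]/\Z_2$\\
$E_8$&$(1,1,28)$&$SM_3$&$7/10$&$(G_2)_{-1}$\\ \hline
$F_4$&$(1,2,6)$&$B$&$12/5$&$(F_4)_1\times SO(3)_5\times SO(3)_9$\\
$E_6$&$(1,2,9)$&$SO(3)_3/\mathfrak A_4$&$9/4$&$SO(3)_3\times(\mathfrak A_4)_{-3}$\\
$E_7$&$(1,2,15)$&$A$&$15/8$&$[SU(2)_4\times Spin(5)_1]/\Z_2\times SO(3)_{-7}$\\
$E_8$&$(1,2,27)$&$SM_8^D$&$27/20$&$(G_2)_1^2\times SO(3)_3$\\ \hline
$F_4$&$(3,3,3)$&$SO(27)_1/SO(3)_9^3$&$27/5$&$SO(3)_{-9}^3$
\end{tabular}
\caption{The junction theories.}
\label{tab:J}
\end{table}

\subsection{Supersymmetry}

Only the four theories which are not based on minimal models need an argument. Suppose that a unitary chiral algebra has no fields of dimension $\ha$ or $1$, has only the stress tensor $T$ at dimension $2$, and contains a real field $\mathcal G$ of dimension $\frac32$. Then $\mathcal G$ is primary, and $\mathcal G(z)\mathcal G(0)\sim a/z^3+bT/z$. The Ward identity for $\langle T\mathcal G\mathcal G\rangle$ gives $b=3a/c$. After rescaling to $a=2c/3$, this is the $\CN=1$ algebra.

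The vacuum module of $M(k,l)$ contains only $1$ and $T$ up to dimension 2. A field in $(j_1,j_2;j_3)$ has dimension $\Delta_{j_1}+\Delta_{j_2}-\Delta_{j_3}+L$, where $L$ is its level in the numerator. Each unit of level changes the spin by at most one.
\begin{itemize}
\item In $A$, the module $(2,2;0)$ starts with one field of dimension $1+\ha$. The modules $(0,3;0)$ and $(2,5;0)$ need $L\geq3$, so they start at dimension 4 or higher.
\item In $B$, we have $\Delta_{j_3}=0,1,3,7$. The module $(5,0;5)$ starts with one field of dimension $\frac52-1$. The modules $(0,0;j)$ with $j\neq0$ start at dimension 4 or higher, and the other $(5,0;j)$ at $\frac52$ or higher.
\item The $SO(3)_3$ algebra has spin 1 at dimension 1, spin 3 at dimension $\frac32$, and spins $0,1,2$ at dimension 2. Spins 1 and 2 contain no tetrahedral invariant, and spin 3 contains one. This supercurrent appears in \cite{JF}.
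\end{itemize}
The criterion applies in all three cases.

For the fermion coset we take
\begin{equation}
\mathcal G=\epsilon^{aa'a''}\epsilon^{bb'b''}\epsilon^{cc'c''}\,\psi_{abc}\psi_{a'b'c'}\psi_{a''b''c''}.
\end{equation}
It is non-zero, because the coefficient is totally antisymmetric. It commutes with the currents, because it is a singlet and no field of dimension $\ha$ transforms like a current. It is also invariant under permutations of the three types of index, so we may apply the criterion to the permutation-invariant subalgebra.

There are no singlets of dimension $\ha$ or 1. A quartic singlet is specified by choosing, for each type of index, one of the three pairings of four fermions. If the three pairings agree, it vanishes. If exactly two agree, it is the square of a current. If all are different, it is odd under a transposition of index types. The invariant singlets of dimension 2 are therefore spanned by the fermion stress tensor and the total Sugawara tensor. Only their difference commutes with the currents, so the criterion applies.

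\subsection{Line operators}

The lines of a coset are those of the numerator times the conjugate of the denominator, with the common centre gauged \cite{MS}. An extension of the chiral algebra condenses the corresponding lines \cite{KO}.

For $SM_m$ this gives $[SU(2)_{m-2}\times SU(2)_{-m}]/\Z_2$, where the product of the two simple currents is $f$. The cases $m=3,4$ are the entries of table \ref{tab:J}. In $SM^D_m$ the two simple currents are condensed separately and the theory factorizes. One then uses the equivalences of TQFTs $SU(2)_4/\Z_2=SU(3)_1$ and $SU(2)_8/\Z_2=(F_4)_1^2$.

The same factorization occurs in $A$ and $B$. In $A$ both $(2,\psi;0)$ and $(0,1;7)$ become $f$. In $B$ both $(5,0;0)$ and $(0,9;0)$ become $f$, and $SU(2)_{-28}$ condenses to $(G_2)_{-1}=(F_4)_1$. For $SO(3)_3/\mathfrak A_4$ there is no common centre.

For the fermion coset we must find all the fields which commute with it. Each $SO(3)$ acts at level 9. The product of the nine fermions $\psi_{+bc}$ is the simple current of the first factor, and similarly for the others, so these fields include $SO(3)_9^3$. Any further field would give a primary $(j_1,j_2,j_3)$ of dimension exactly $w=\sum j_a(j_a+1)/20$, with $2w$ an integer. The simple currents let us assume $j_a\leq4$. Up to permutations the possibilities are
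\begin{equation}
\begin{array}{c|cccccc}
(j_a)&(1,1,2)&(0,0,4)&(1,2,3)&(2,3,3)&(0,4,4)&(4,4,4)\\ \hline
w&\frac12&1&1&\frac32&2&3
\end{array}
\end{equation}
The first three violate $j_a\leq2w$. The next two need $2w$ distinct fermions $\psi_{a++}$. There are only three of these, and their product has $j_1=0$, so both cases fail. The last needs total Cartan charge 12, while at dimension 3 the maximum is $3+2+2+2+1+1=11$. There are thus no further fields, and the coset has the lines of $SO(3)_{-9}^3$.

We can now compare with \eqref{couple}, using $\overline{W_1}=G_1$ and table \ref{tab:W}. For $G_2$, $F_4$ and $E_8$ the centre is trivial and the agreement is immediate.

For $E_6$ we have $\overline{W_1}=SU(3)_{-1}$. The junction $(1,1,10)$ works because $SU(3)_{-1}^3/\Z_3=SU(3)_1$. At the junction $(1,2,9)$ the abelian factors form $SU(3)_{-1}\times SU(3)_1$, which is $\Z_3$ gauge theory. Gauging its diagonal symmetry with the one-dimensional Wilson lines of $(\mathfrak A_4)_{-3}$ removes it and returns $(\mathfrak A_4)_{-3}$.

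For $E_7$, both junctions contain $SU(2)_{-1}^2=Spin(4)_{-1}$. Gauging the product of its vector with $\psi$ replaces $Spin(\nu)_1$ by $Spin(\nu-4)_1$. This sends $\nu=7$ to $3$ for $W_2$, and $\nu=-7$ to $-11\equiv5 \pmod{16}$ for $\overline{W_2}$, as in table \ref{tab:J}.

Property 2 therefore holds for all ten theories. In particular $J(1,1,h-2)$ and $J(1,2,h-3)$, which are very different algebras, contain the same 2-wall with opposite orientations, and can be glued along it. The same is true of the 3-wall in $J(1,2,6)$ and $J(3,3,3)$.

\subsection{Ramond ground states}

\paragraph{Minimal models.} The model $SM_m$ has a state with $L_0=c/24$ only for even $m$, in the module $(\frac{m-2}4,\ha;\frac m4)$. For $m=3$ there is none, and indeed $E_8$ has only one node of comark 1. For $m=4$ the sector is $(1,\sigma)$, which is $\{1,1'\}$.

In $SM^D_m$ the module is a fixed point of the simple current and splits in two. The halves carry the two non-trivial lines of $SU(3)_1$, or the lines $(1,\tau)$ and $(\tau,1)$, together with the top spin $j$ of the $SO(3)$ factor. By table \ref{tab:R}, these are the two ways of distributing $\{3,3'\}$, $\{2,2'\}$ or $\{1_+,1_-\}$ over the two 1-walls of $G_2$, $F_4$ or $E_6$. For the junction $(1,2,27)$ of $E_8$ they are $\{1\}\cup\{2\}$ and $\{1\}\cup\{2'\}$.

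\paragraph{The algebra $A$.} Here $c/24=\frac5{64}$. The numerator sectors $(0,\sigma)$, $(\ha,1)$, $(\ha,\psi)$, $(1,\sigma)$ have dimensions $\frac{20}{64}$, $\frac8{64}$, $\frac{40}{64}$, $\frac5{16}+\frac13$. The denominator sectors have dimensions $\frac1{64}(3,15,35,63)$. The difference is $\frac5{64}$ modulo 1 only for
\begin{equation}
(0,\sigma;\tfrac32),\qquad(\ha,1;\ha),\qquad(\ha,\psi;\tfrac52).
\end{equation}
In each case the product of highest weight states has exactly this dimension. The three sectors are $\{1'\}\cup\{2''\}$, $\{1\}\cup\{2\}$ and $\{1\}\cup\{2'\}$, which are all the partitions modulo $\Z_2$.

\paragraph{The algebra $B$.} Here $c/24=\frac8{80}$. The sectors of $SO(3)_5$ have dimensions $\frac5{80},\frac{25}{80},\frac{35}{48}$, and those of $SO(3)_9$ were listed above. The denominator contributes $0$ for the identity ($j_3=0,5,9,14$) and $-\frac{32}{80}$ for $\tau$ ($j_3=3,6,8,11$), modulo 1. There are four solutions, all realized at level zero:
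\begin{equation}
(\ha,\ha;0),\qquad(\tfrac32,\tfrac72;5),\qquad(\ha,\tfrac52;3),\qquad(\tfrac32,\tfrac32;3).
\end{equation}
They are $\{2\}\cup\{4\}$, $\{2\}\cup\{4'\}$, $\{2'\}\cup\{4\}$ and $\{2'\}\cup\{4'\}$, as required.

\paragraph{The tetrahedral orbifold.} Here $c/24=\frac3{32}$. A twisted Ramond state has dimension
\begin{equation}
\tfrac18j(j+1)+sm+\tfrac32s^2+L,\qquad j=\ha,\tfrac32,\tfrac52,\qquad m\geq-j-L .
\end{equation}
This equals $\frac3{32}$ only for $L=0$ and $(j,s,m)=(\ha,0,\pm\ha)$, $(\ha,\frac13,-\ha)$ or $(\frac32,\ha,-\frac32)$. There are two classes with $s=\frac13$, so we get four sectors. They are the three unions $\{1_a\}\cup\{2_0\}$ and $\{1_0\}\cup\{1_+,1_-\}$, which are all the partitions modulo $\Z_3$.

\paragraph{The fermion coset.} Here $c/24=\frac9{40}$ and the Ramond vacuum has dimension $\frac{27}{16}$. We need $\sum4j_a(j_a+1)\equiv117$ modulo 80, with each term in $\{3,15,35,63,99\}$. The solutions are the permutations of $(\frac92,\frac32,\ha)$, at level 0, and of $(\frac92,\frac72,\frac52)$, at level 1. Both occur.

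For the first, fill the nine zero modes $\psi_{+bc}$. The zero modes $\psi_{0bc}$ then generate the spinor $(\ha,\frac32)+(\frac32,\ha)$. For the second, fill all zero modes of positive total charge, which gives the weight $(\frac52,\frac52,\frac52)$. The zero modes of vanishing total charge can shift it by $(1,0,-1)$. Then act with the mode of $\psi_{+++}$ at level 1. The result has weight $(\frac92,\frac72,\frac52)$. It is primary, since its total charge $\frac{21}2$ is maximal at level 1 and exceeds the maximum at level 0 by three.

These twelve sectors are the orderings of $\{6\},\{2',4'\},\{2,4\}$ and of $\{6\},\{2,4'\},\{2',4\}$. They are exactly the partitions of the $F_4$ diagram into three sets of weight three. This establishes property 3 for all ten theories.

\section{The 4-walls}\label{sec:four}

The 4-walls of $F_4$ and $E_8$ have five torus states. So does the 4-wall of $E_6$, once the factor $SU(3)_1$ required by its one-form symmetry is removed. Table \ref{tab:four} lists them. Before identifying these theories we describe one more regularity of the walls found so far.

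\subsection{Quantum dimensions and torsion}

Let $D^2$ be the sum of squared quantum dimensions of the NS lines, counted modulo $f$. Give a Ramond sector $\rho$ of quantum dimension $d_\rho$ the weight $\mu_\rho=d_\rho^2/D^2$ if it is bosonic and $d_\rho^2/2D^2$ if it is fermionic. The weights add up to one. For $SO(3)_k$ they are $\frac4{k+1}\sin^2\frac{\pi(2j+1)}{2k+2}$, halved for $j=k/2$.

Let $t(R)$ be the Reidemeister torsion of $S^3/\Gamma$ in the representation $R$, which is multiplicative under direct sums. The values in table \ref{tab:G} follow from the formula for Seifert manifolds, as in \cite{Freed}. Write $\Gamma=\langle g_1,g_2,g_3\,|\,g_l^{p_l}=g_1g_2g_3=z\rangle$. For non-trivial irreducible $R$,
\begin{equation}
t(R)=\prod_l\frac{|\det{}'_R(1-g_l)|}{p_l^{\dim R^{g_l}}}\quad(z=1),\qquad
t(R)=\frac{\prod_l|\det_R(1-g_l)|}{2^{\dim R}}\quad(z=-1),
\end{equation}
where the prime omits zero eigenvalues. We find that the weights of all the walls in section \ref{sec:walls} are given by
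\begin{equation}\label{mu}
\mu(I)=\prod_{i\in I,\;j\notin I}t(R_i\otimes R_j^*)^{-1/2},
\end{equation}
where $j$ runs over the nodes of $G$. For $SU(N)$, with $t=|1-e^{2\pi i(i-j)/N}|^2$, this is the usual formula for $S_{0\lambda}^2$ in the $U(n)$ theory.

To evaluate \eqref{mu}, use $\mu(I\cup I')=\mu(I)\mu(I')\,t(R_I\otimes R_{I'}^*)$ for disjoint sets, and the values for single nodes:
\begin{equation}
\begin{array}{l|l|l}
G_2&3,3',6&\frac1{\sqrt5\phi},\ \frac\phi{\sqrt5},\ \frac12\\[2pt]
F_4&2,2',4,4',6&\frac1{\sqrt5\phi},\ \frac\phi{\sqrt5},\ \frac16,\ \frac12,\ \frac15\\[2pt]
E_6&1_a,2_a,3&\frac13,\ \frac16,\ \frac18\\[2pt]
E_7&1,1',2,2',2'',3,3',4&\frac12,\ \frac12,\ \frac14,\ \frac14,\ \frac16,\ \frac18,\ \frac18,\ \frac1{12}\\[2pt]
E_8&1,2,2',3,3',4,4',5&1,\ \frac\phi{\sqrt5},\ \frac1{\sqrt5\phi},\ \frac\phi{2\sqrt5},\ \frac1{2\sqrt5\phi},\ \frac16,\ \frac1{10},\ \frac1{12}
\end{array}
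\end{equation}
For example, $\mu(\{2,4\})=\frac1{\sqrt5\phi}\cdot\frac16\cdot t(3)t(5)=\frac1{10\phi^2}$ for $F_4$, which is the weight of $j=\ha$ in $SO(3)_9$.

We have not derived \eqref{mu}. It has no adjustable parameters, and we use it as a further prediction for $n=4$. The result is in table \ref{tab:four}.

\begin{table}[h]
\centering\small
\begin{tabular}{c|ccccc}
$F_4$&$\{4,4'\}$&$\{2,2',4'\}$&$\{2,2',4\}$&$\{2,6\}$&$\{2',6\}$\\
$x$&$-10$&$30$&$60$&$36$&$-36$\\ \hline
$E_8$&$\{2,2'\}$&$\{4\}$&$\{4'\}$&$\{1,3\}$&$\{1,3'\}$\\
$x-40$&$10$&$-30$&$60$&$-36$&$36$\\ \hline
$\mu$ (both)&$1/3$&$1/6$&$1/10$&$1/5$&$1/5$\\ \hline\hline
$E_6$&$\{1_0,3\}$&$\{2_+,2_-\}$&$\{1_+,1_-,2_0\}$&$\{1_0,1_+,2_+\}$&$\{1_0,1_-,2_-\}$\\
$x-7$&$-3$&$3$&$10$&$-6$&$-6$\\
$3\mu$&$1/4$&$1/4$&$1/3$&$1/12$&$1/12$
\end{tabular}
\caption{Predicted Ramond sectors of the 4-walls. For $E_6$ we list the sets with $\det R_I=1$. Tensoring with $1_\pm$ gives the others and shifts the spin by $\frac13$.}
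\label{tab:four}
\end{table}

\subsection{Two exotic topological orders}

The theories $X_{15}$ and $X_6$ have the NS modular data found in \cite{CKSY} and reproduced in equations (3.1) and (3.2) of \cite{RSZ}. The main theorem of \cite{RSZ} realizes them, up to Galois conjugation, inside the Drinfeld centres of near-group categories for $\Z_6$ and $\Z_2\times\Z_4$. One removes an abelian factor, after condensing a $\Z_2$ boson in the second case. It follows that both have $c\equiv0$ modulo $\ha$. It also follows that all their quantum dimensions, including the Ramond ones, lie in $\mathbb Q(\sqrt{15})$ and $\mathbb Q(\sqrt6)$ respectively.

The NS lines modulo $f$ are
\begin{equation}
\begin{array}{c|ccccc|c}
X_{15}&1&b&p&q&q'&D^2\\ \hline
\text{dimension}&1&4+\sqrt{15}&5+\sqrt{15}&3+\sqrt{15}&3+\sqrt{15}&30(4+\sqrt{15})\\
\text{spin}&0&0&-1/3&1/5&-1/5&\\ \hline\hline
X_6&1&b&p&\bar p&q&D^2\\ \hline
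\text{dimension}&1&5+2\sqrt6&3+\sqrt6&3+\sqrt6&4+2\sqrt6&24(5+2\sqrt6)\\
\text{spin}&0&0&1/4&1/4&-1/3&
\end{array}
\end{equation}
Set $u,v=(1\pm b)/\sqrt2$ and, for $X_6$, $p_\pm=(p\pm\bar p)/\sqrt2$. In the bases $(u,p;v,q,q')$ and $(u,p_+;v,q;p_-)$, the unitary NS $S$-matrices are
\begin{align}
\hat S_{15}&=\frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix}\oplus\frac1{\sqrt5}\begin{pmatrix}-1&\sqrt2&\sqrt2\\ \sqrt2&\phi&-1/\phi\\ \sqrt2&-1/\phi&\phi\end{pmatrix},\\
\hat S_6&=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\oplus\frac1{\sqrt3}\begin{pmatrix}-1&\sqrt2\\ \sqrt2&1\end{pmatrix}\oplus(-i).
\end{align}

These data determine the Ramond sectors. Let $\theta$ be the diagonal matrix of twists. The modular relation reads
\begin{equation}\label{STS}
\sum_y S_{ay}\,\theta_y\,S_{ya'}=e^{2\pi ic/8}\,\theta_a^{-1}S_{aa'}\,\theta_{a'}^{-1}.
\end{equation}
If $a$ and $a'$ are NS lines, the NS terms $y$ and $fy$ on the left cancel, and only Ramond lines remain. Hence $K=\theta^{-1}\hat S\,\theta^{-1}\mathcal C$, with $\mathcal C$ charge conjugation, is diagonalized by the Ramond columns of $S$. Its eigenvalues are the Ramond twists up to a common phase. The squared vacuum components of its unit eigenvectors are the weights $\mu$. The vacuum is $(u+v)/\sqrt2$, so each weight is half the squared $u$ or $v$ component.

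For $X_{15}$, the first block of $K$ has trace $e^{i\pi/6}$ and determinant $e^{i\pi/3}$. Its eigenvalues are $e^{-i\pi/6}$ and $i$, and the entry $K_{uu}=1/\sqrt3$ fixes their weights to be $\frac13$ and $\frac16$. The second block has trace $-\phi$, determinant $-1$ and a spectrum closed under complex conjugation. Its eigenvalues are $-1$ and $e^{\pm3\pi i/5}$, and $K_{vv}=-1/\sqrt5$ fixes the weights $\frac1{10},\frac15,\frac15$. In units of $1/120$ the spins are $-10,30,60,\pm36$. These are the $F_4$ entries of table \ref{tab:four}, and the conjugates of the $E_8$ entries.

For $X_6$, the first block has eigenvalues $e^{\pm i\pi/4}$, each of weight $\frac14$. The second block is minus the first block of $X_{15}$, up to a sign in the basis. It gives $e^{5\pi i/6}$ with weight $\frac13$ and $-i$ with weight $\frac16$. The last block gives $-i$ again. The two sectors with eigenvalue $-i$ are charge conjugates, so each has weight $\frac1{12}$. In units of $1/24$ the spins are $\pm3,10,-6,-6$. These are the $E_6$ entries.

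The parities are fixed as well. Neither number field contains $\sqrt2$, so only one of $D^2\mu$ and $2D^2\mu$ can be the square of a quantum dimension. For $X_{15}$,
\begin{equation}
\tfrac13D^2=(5+\sqrt{15})^2,\qquad\tfrac15D^2=(3+\sqrt{15})^2 .
\end{equation}
The sectors of weight $\frac13$ and $\frac15$ are thus bosonic, and those of weight $\frac16$ and $\frac1{10}$ fermionic. For $X_6$,
\begin{equation}
\tfrac13D^2=(4+2\sqrt6)^2,\qquad\tfrac1{12}D^2=(2+\sqrt6)^2,\qquad\tfrac12D^2=(6+2\sqrt6)^2,
\end{equation}
so only the sectors of weight $\frac14$ are fermionic. In all three cases this agrees with $(-1)^{|I|}$ up to a common sign.

Finally we can test the central charge. Equation \eqref{couple} requires $c(W_4)\equiv c(J(1,3,h-4))+c(W_1)+c(W_3)$ modulo $\ha$. With \eqref{c}, the right-hand side is
\begin{equation}
F_4:\ 3-\tfrac{26}5+\tfrac{27}{10}=\ha,\qquad E_6:\ 3-6+0=-3,\qquad E_8:\ \tfrac{39}{20}-8+\tfrac{14}5+\tfrac94=-1 .
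\end{equation}
Each vanishes modulo $\ha$, as it should. The spins, parities, weights and central charges therefore all support the last column of table \ref{tab:W}. We have not shown that no other TQFT has the same Ramond data.

\section{Generalizations and open questions}\label{sec:open}

According to \cite{DG}, $W_n$ is also the infrared phase of three-dimensional $\CN=1$ Yang-Mills theory at level $h/2-n$. Table \ref{tab:W} then predicts these phases for $F_4$ at levels $\frac52,\frac32,\ha$, for $E_6$ at levels $4,3,2$, for $E_7$ at levels $7,6$, and for $E_8$ at levels $13,12,11$.

We have not constructed the junctions on which a 4-wall ends. Equation \eqref{c} predicts $\CN=1$ algebras with exotic representation categories and small central charge, for example $c=\frac{39}{20}$ and $\frac{13}5$ for the junctions $(1,3,26)$ and $(2,2,26)$ of $E_8$. Finding them would allow two inequivalent resolutions of a four-valent junction to be compared as chiral algebras. At present the splitting condition is tested only through central charges, lines and Ramond ground states.

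The walls of $E_6$ and $E_8$ with $5\leq n\leq h/2$, and those of $E_7$ with $4\leq n\leq 9$, remain unidentified. The vacuum entry of \eqref{STS} gives $D^{-1}=|\sum_I\mu(I)\,e^{2\pi ix(I)/|\Gamma|}|$, so \eqref{spin} and \eqref{mu} predict the total quantum dimension of each of them. For the 4-wall of $E_7$ one finds $D^2=96(5+2\sqrt6)$, which suggests a $\Z_2$ gauging of $\overline{X_6}$.

Both \eqref{c} and \eqref{mu} are expressed through the geometry of $S^3/\Gamma$. It should be possible to derive them from the anomaly and the one-loop determinants of the M5-branes.

\end{document}
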